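\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hp}{\mathcal H_p}
\newcommand{\E}{\mathcal E}
\newcommand{\Imm}{\mathrm{Imm}}

\title[Neck pinching under the $L^p$ mean-curvature energy]{Neck pinching of closed hypersurfaces evolving by the $L^p$ norm of the mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gradient flow, curvature regularization, minimizing movements, finite-time singularity, catenoid}

\begin{document}

\begin{abstract}
The $L^2$-gradient flow of $\int_M(1+|H|^p)\,d\mu$ on closed hypersurfaces immersed in $\R^{n+1}$ is studied for $p>n\ge2$. Mantegazza asked in 2002 whether this flow stays smooth. The answer is shown to be negative for every such $n$ and $p$. Solutions are constructed by minimizing movements, and smooth immersed spheres of positive mean curvature are exhibited whose evolution pinches off a catenoidal neck in finite time. Their energy can be taken arbitrarily close to twice the least energy of a round sphere. This level is optimal for surfaces in $\R^3$: below it a global solution always exists.
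\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the evolution of closed hypersurfaces $f\colon M^n\to\R^{n+1}$ by steepest descent of the energy
\begin{equation}\label{energy}
\Hp(f):=\int_M(1+|H|^p)\,d\mu,\qquad p>n\ge2,
\end{equation}
where $H$ is the sum of the principal curvatures. The curvature term is meant to regularize the motion by mean curvature. Since $p>n$, it makes the collapse of a sphere or of a cylinder infinitely expensive, and it is in the range of Allard's regularity theorem \cite{Al}. The question is whether it prevents singularities altogether.

Our main result is that it does not, in any dimension $n\ge2$ and however large $p$ is (see Theorem \ref{main}). For surfaces in $\R^3$ we also find the exact energy level below which the flow can always be continued for all times (see Theorem \ref{global}).

The question originates in a conjecture of De Giorgi \cite{DG}, according to which gradient flows of energies containing sufficiently many derivatives of the curvature never become singular. Mantegazza \cite{Ma} proved this for $\int_M(1+|\nabla^m\nu|^2)\,d\mu$ with $2m>n$, where $\nu$ is the unit normal. De Giorgi's own functionals were treated in \cite{EM}, and convergence for large times was obtained in \cite{MP}. The order of these equations grows with the dimension. In \cite[Section 9]{Ma} non-quadratic energies, among them \eqref{energy}, were proposed as a way of lowering the order, and the smoothness of their flows was left as an open problem. We settle it for \eqref{energy} and do not discuss the other energies listed there.

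The existence theory for \eqref{energy} has been developed for curves and for graphs. For closed curves, weak solutions were constructed in \cite{BHV1,BHV2,OW}, globally in time in the last two papers. For two-dimensional periodic graphs, the term $|H|^p$ with $p>2$ regularizes the evolution of elastic films. Short-time existence was proved by Fonseca, Fusco, Leoni, and Morini \cite{FFLM} for surface diffusion and by Piovano and Sapio \cite{PS} for evaporation and condensation. The equation of \cite{PS} reduces to ours when elasticity and anisotropy are dropped.

As for singularities, the closest results concern the scale-invariant case $p=n=2$. Mayer and Simonett \cite{MS} observed numerically that the Willmore flow pinches a sphere of revolution whose profile has a loop. Blatt \cite{Bl1} proved that such spheres become singular in finite or infinite time, which shows that the bound $8\pi$ in the convergence theorem of Kuwert and Sch\"atzle \cite{KS} is optimal; see \cite{MBS} for an extension without symmetry. We borrow this looped shape. If the area is added to the Willmore energy, singularities do occur in finite time \cite{Bl2}, but in that case even round spheres collapse. Pinching with a conical profile has recently been obtained for surface diffusion \cite{Whe}. In none of these problems does the energy bound $H$ in a space $L^p$ with $p>n$.

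Writing $V$ for the normal velocity and $A$ for the second fundamental form, the Cauchy problem that we study is
\begin{equation}\label{flow}
\begin{cases}
V=\Delta w+|A|^2w-(1+|H|^p)H,\qquad w:=p|H|^{p-2}H,\\
f(\cdot,0)=f_0.
\end{cases}
\end{equation}
The equation degenerates where $H=0$, so we work with solutions of class $W^{2,p}$ in space (see Definition \ref{defsol}). The singularity that we find is geometric, and not a mere loss of derivatives caused by this degeneracy: the radius of a neck tends to zero and $\|A\|_{L^p}$ diverges.

Two limitations should be stated. Our initial data are immersed and not embedded. Moreover, we prove uniqueness only for smooth solutions. The bound on the lifespan therefore applies to all smooth solutions and to all $W^{2,p}$ solutions that keep the symmetry of the datum, and we make no claim about nonsmooth solutions that might break it.

\subsection{Plan of the paper and outline of the method}
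Section \ref{sec2} fixes the notation, and Section \ref{sec3} contains the setting and the statements.

Two ideas are taken from \cite{PS} and its predecessor \cite{FFLM}. The first is to run minimizing movements under an artificial $C^1$ constraint, which interpolation between energy and dissipation shows to be inactive for a definite time. This gives existence in Section \ref{sec4}. The second is to freeze the time and read the flow as a second-order equation for $w$, whose datum $V$ is controlled by the dissipation. In Section \ref{sec5} we apply it on a neck of arbitrarily small radius. The outcome is a one-sided estimate, independent of that radius (Theorem \ref{force}), which says that a looped neck can hardly pull together the two parts that it joins.

In Section \ref{sec6} we join by such a neck two spheres that are slightly larger than the equilibrium one. The one-sided estimate closes a Gronwall inequality, which forces each sphere to shrink about its own center. The spheres would thus separate, which a connected hypersurface cannot do. Auxiliary results are gathered in Section \ref{sec7}.

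\section{Notation}\label{sec2}

Throughout, $p>n\ge2$ and $M$ is a closed, connected, oriented $n$-manifold. Function spaces refer to a fixed smooth metric on $M$, the round one if $M=\Sp^n$, with measure $dx$ and connection $D$. We denote by $\Imm$ the open set of immersions in $W^{2,p}(M;\R^{n+1})\subset C^1(M;\R^{n+1})$. An element $f\in\Imm$ has metric $g$, measure $d\mu=J\,dx$, unit normal $\nu$, and mean curvature
\[
H=-g^{ij}\langle D^2_{ij}f,\nu\rangle .
\]
The flow does not depend on the sign of $\nu$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Mathematical setting and main results}\label{sec3}

\subsection{The variational model}
For $R>0$ we set
\[
\alpha(R):=1-\frac{p-n}{n}\Big(\frac nR\Big)^p,\qquad \beta(R):=\frac pn\Big(\frac nR\Big)^{p-n}.
\]
By the convexity of $t\mapsto t^{p/n}$,
\begin{equation}\label{young}
e:=1+|H|^p\ge\alpha(R)+\beta(R)|H|^n,\qquad\text{with equality if }|H|=n/R.
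\end{equation}
A round sphere solves \eqref{flow} if its radius satisfies $\dot R=-n\alpha(R)/R$. The zero $R_*$ of $\alpha$ is the radius of the round sphere of least energy, and we call this energy $E_*$. Thus $E_*=\beta(R_*)n^n|\Sp^n|$, and
\begin{equation}\label{Hn}
\Hp(f)\ge\frac{E_*}{n^n|\Sp^n|}\int_M|H|^n\,d\mu .
\end{equation}

We call a map from $\Sp^n$ to $\R^{n+1}$ \emph{symmetric} if it commutes with the action of $O(n)\times O(1)$, and a function on $\Sp^n$ symmetric if it is invariant. A symmetric immersion has the form
\[
f(\omega\cos\varphi,\sin\varphi)=(r(\varphi)\omega,z(\varphi)),\qquad \omega\in\Sp^{n-1},\quad|\varphi|\le\pi/2,
\]
with $r$ even and $z$ odd, and we may assume $r>0$ away from the poles. We parametrize the \emph{profile} $(r,z)$ by arclength $s\in[-\ell,\ell]$ and write
\[
(r',z')=(\cos\theta,\sin\theta),\qquad\nu=(\omega\sin\theta,-\cos\theta),\qquad\rho:=r^{n-1},\qquad dm:=\rho\,ds .
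\]
The angle $\theta$ is continuous on $[-\ell,\ell]$, is locally $W^{1,p}$ in the interior, and satisfies $\cos\theta(\pm\ell)=\mp1$ and $\cos\theta(0)=0$. Moreover,
\begin{equation}\label{Hprofile}
H=\theta'+(n-1)\frac{\sin\theta}{r},\qquad(\rho\sin\theta)'=\rho H\cos\theta .
\end{equation}
The \emph{waist radius} is $a=a(f):=r(0)$.

\begin{definition}[Looped spheres]
A symmetric $f\in\Imm$ is \emph{looped} if $\theta$ can be chosen with $\theta(0)=-\pi/2$ and $\theta(\ell)=\pi$. In this case $s_0$ denotes the first zero of $\theta$ in $(0,\ell)$, and
\[
\mathcal N(f):=\int_0^{s_0}e\,dm
\]
is the \emph{neck energy}.
\end{definition}

Since $\theta(0)$ and $\theta(\ell)$ take values in discrete sets, being looped is preserved along $C^1$-continuous families of symmetric immersions.

\subsection{The incremental minimum problem}\label{secinc}
Let $f_*$ be a $C^1$ immersion. As done for curves in \cite{BHV1}, we represent nearby hypersurfaces as graphs
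\[
f_u:=\Phi+uN
\]
along a smooth transversal field. The smooth maps $\Phi,N$, the graph function $u_*\in C^1(M)$ of $f_*$, and a number $\delta_0>0$ are provided by Lemma \ref{graphs}. For a number $\delta\in(0,\delta_0]$, to be fixed in Section \ref{sec4}, we set
\[
K:=\{u\in W^{2,p}(M):\|u-u_*\|_{C^1}\le2\delta\},\qquad\E(u):=\Hp(f_u),\qquad\kappa(u):=\langle N,\nu\rangle^2J,
\]
where $\nu$ and $J$ refer to $f_u$. On $K$ we have $c\le\kappa\le C$. Given $\tau>0$ and $u_0\in K$ with $\|u_0-u_*\|_{C^1}\le\delta$, we let $u_i$, $i\ge1$, solve
\begin{equation}\label{min}
\min_{u\in K}\Big\{\E(u)+\frac1{2\tau}\int_M\kappa(u_{i-1})(u-u_{i-1})^2\,dx\Big\}.
\end{equation}
For symmetric data we minimize among symmetric $u$.

\begin{definition}[Discrete evolutions]
For $t=(i-1)\tau+\sigma$ with $0<\sigma\le\tau$ we set
\[
\bar u_\tau(t):=u_i,\quad\bar v_\tau(t):=\frac{u_i-u_{i-1}}\tau,\quad u_\tau(t):=u_{i-1}+\sigma\bar v_\tau(t),\quad\kappa_\tau(t):=\kappa(u_{i-1}).
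\]
De Giorgi's interpolant $\tilde u_\tau(t)$ is a measurable choice of a minimizer of \eqref{min} with $\tau$ replaced by $\sigma$, and $\tilde v_\tau(t):=(\tilde u_\tau(t)-u_{i-1})/\sigma$. All three interpolants equal $u_0$ at $t=0$.
\end{definition}

\subsection{Main results}

\begin{definition}[Solutions]\label{defsol}
A \emph{solution} of \eqref{flow} in $[0,T]$ is a map
\[
f\in L^\infty(0,T;W^{2,p})\cap H^1(0,T;L^2)\cap C([0,T];C^1)
\]
with $f(0)=f_0$ and $f(t)\in\Imm$ for all $t$, such that $V:=\langle\partial_tf,\nu\rangle$ has the following two properties. For a.e.\ $t$,
\begin{equation}\label{weak}
d\Hp(f(t))[\Psi]=-\int_MV\langle\Psi,\nu\rangle\,d\mu\qquad\text{for all }\Psi\in W^{2,p}(M;\R^{n+1}).
\end{equation}
For $t'=0$ and for a.e.\ $t'>0$,
\begin{equation}\label{diss}
\Hp(f(t))+\int_{t'}^t\int_MV^2\,d\mu\,dt\le\Hp(f(t'))\qquad\text{for all }t\in[t',T].
\end{equation}
A solution in $[0,T)$ is a solution in $[0,T']$ for all $T'<T$.
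\end{definition}

A family of immersions in $C^\infty(M\times[0,T])$ that satisfies \eqref{weak} also satisfies \eqref{diss}, and we call it a \emph{smooth solution}. Every $f_0\in\Imm$ has a solution for a short time by Theorem \ref{exist}.

\begin{theorem}[Pinching in finite time]\label{main}
Let $p>n\ge2$ and $\eta\in(0,1]$. There is a smooth symmetric immersion $f_0\colon\Sp^n\to\R^{n+1}$, with $H>0$ and $\Hp(f_0)<2E_*+\eta$, for which the following holds.
\begin{enumerate}
\item[(i)] Problem \eqref{flow} has no symmetric solution in $[0,\eta]$, and no smooth solution in $[0,\eta]$, whether symmetric or not.
\item[(ii)] There are $T\in(0,\eta]$ and a symmetric solution in $[0,T)$ whose waist radius $a(t)$ tends to $0$ as $t\to T$. The profiles, rescaled by $1/a(t)$ and based at the waist, converge locally in $C^1$ to the profile of a catenoid. In particular $\|A(t)\|_{L^p(\mu)}\to\infty$.
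\end{enumerate}
Both assertions hold for all symmetric data in a $W^{2,p}$-neighborhood of $f_0$.
\end{theorem}

\begin{theorem}[Optimality of the energy level]\label{global}
Let $f_0\in\Imm$ satisfy $\Hp(f_0)<2E_*$. Assume either that $n=2$, or that $f_0$ is symmetric. Then \eqref{flow} has a solution in $[0,\infty)$, symmetric in the second case, with $\sup_t\|A(t)\|_{L^p(\mu)}<\infty$.
\end{theorem}

\section{Incremental minimum problem: Existence of the evolution}\label{sec4}

In this section we construct solutions on a time interval that is uniform over suitable families of data. For $f\in\Imm$ let
\[
L_f\Psi:=-J^{1/p}g^{ij}\langle D^2_{ij}\Psi,\nu\rangle,\qquad S_f:=L_ff=J^{1/p}H,
\]
so that $\Hp(f)=\int_M(J+|S_f|^p)\,dx$. Both $J$ and the coefficients of $L_f$ are smooth functions of $(x,df(x))$. Hence $\Hp$ is of class $C^1$ on $\Imm$, and for $f=f_u$ with $u\in K$,
\begin{equation}\label{dH}
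\Big|d\Hp(f)[\Psi]-p\int_M|S_f|^{p-2}S_f\,L_f\Psi\,dx\Big|\le C\big(1+\|f\|_{W^{2,p}}^p\big)\|\Psi\|_{C^1}.
\end{equation}
The operator $v\mapsto L_{f_{u_*}}(vN)$ is elliptic with continuous coefficients. Its Calder\'on--Zygmund estimate survives a uniformly small change of the coefficients. We can therefore fix $\delta$ so that
\begin{equation}\label{CZ}
\|v\|_{W^{2,p}}\le C\big(\|L_{f_u}(vN)\|_{L^p}+\|v\|_{C^1}\big)\qquad\text{for all }u\in K,\ v\in W^{2,p}(M).
\end{equation}

\begin{lemma}\label{compact}
For every $\Lambda$ the set $K_\Lambda:=\{u\in K:\E(u)\le\Lambda\}$ is bounded in $W^{2,p}$ and compact in $C^1$. If $u_k\in K_\Lambda$, $u_k\to u$ in $C^1$, and $d\E(u_k)[u_k-u]\to0$, then $u_k\to u$ in $W^{2,p}$.
\end{lemma}

\begin{proof}
The bound follows from \eqref{CZ} with $v=u$. If $u_k\in K_\Lambda$ and $u_k\to u$ in $C^1$, then $S_k:=S_{f_{u_k}}$ converges weakly in $L^p$ to $S:=S_{f_u}$. Thus $u\in K_\Lambda$, which gives compactness. Furthermore,
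\[
L_{f_{u_k}}\big((u_k-u)N\big)=S_k-S+o(1)\qquad\text{in }L^p.
\]
Under the last assumption, \eqref{dH} yields $\int_M|S_k|^{p-2}S_k(S_k-S)\,dx\to0$, and so $\limsup\|S_k\|_{L^p}\le\|S\|_{L^p}$. By uniform convexity $S_k\to S$ in $L^p$, and we conclude by \eqref{CZ}.
\end{proof}

We call a subset of $\Imm$ \emph{tame} if $\Hp$ is bounded on it and every sequence in it has a subsequence that, after translations and $C^1$ reparametrizations, converges in $C^1$ to an immersion. A set of symmetric immersions is \emph{symmetrically tame} if this holds with symmetric reparametrizations and no translations.

\begin{theorem}\label{exist}
For every tame set there are $T_0,C,\vartheta>0$ such that each element $f_0$ of the set has a solution in $[0,T_0]$ with
\[
\|f(t)-f_0\|_{C^0}\le Ct^\vartheta,\qquad\|A(t)\|_{L^p(\mu)}\le C .
\]
If the set is symmetrically tame, the solution can be taken symmetric.
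\end{theorem}

\begin{proof}
By the definition of tameness, it suffices to find uniform constants for the data of energy at most $\Lambda$ that have a reparametrization $C^1$-close to a given $C^1$ immersion $f_*$. Solutions can be composed with a fixed $W^{2,p}$ diffeomorphism. By Lemma \ref{graphs}(b) we may thus assume $f_0=f_{u_0}$, with $u_0$ as in Section \ref{secinc}.

\textbf{Step 1.} We show that the constraint is inactive for a definite time. The minimum problems are solvable by Lemma \ref{compact}. De Giorgi's identity \cite[Theorem 3.1.4]{AGS}, applied at each step with the metric of $L^2(\kappa(u_{i-1})dx)$, states that
\begin{equation}\label{DGid}
\E(u_i)+\frac12\int_{(i-1)\tau}^{i\tau}\int_M\kappa_\tau\big(\bar v_\tau^2+\tilde v_\tau^2\big)\,dx\,dt=\E(u_{i-1}).
\end{equation}
Together with the comparison of $\tilde u_\tau(t)$ with $u_{i-1}$, this shows that all interpolants are bounded in $W^{2,p}$ and differ from each other by at most $C\sqrt\tau$ in $L^2$. It also bounds $\bar v_\tau$ and $\tilde v_\tau$ in $L^2(0,\infty;L^2)$. Since $p>n$, the Gagliardo--Nirenberg inequality gives $\vartheta>0$ with $\|v\|_{C^1}\le C\|v\|_{W^{2,p}}^{1-2\vartheta}\|v\|_{L^2}^{2\vartheta}$. Therefore
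\[
\|u_\tau(t)-u_\tau(t')\|_{C^1}\le C|t-t'|^\vartheta,
\]
and the interpolants differ by at most $C\tau^\vartheta$ in $C^1$. We choose $T_0$ so that, for small $\tau$, they stay within $3\delta/2$ of $u_*$ in $C^1$ up to the time $2T_0$. Along a subsequence they converge in $C^1$, uniformly on $[0,2T_0]$, to a function $u$. We may also assume $\bar v_\tau\rightharpoonup\partial_tu$ and $\tilde v_\tau\rightharpoonup\tilde v$ in $L^2(0,2T_0;L^2)$. The map $f:=f_u$ has the required regularity and bounds.

\textbf{Step 2.} We derive the Euler--Lagrange equation. By Lemma \ref{graphs}(c) and Step 1, $f_{\bar u_\tau(t)}+\varepsilon\Psi$ is for small $|\varepsilon|$ a reparametrization of a competitor in \eqref{min}. Differentiating in $\varepsilon$ gives
\begin{equation}\label{EL}
d\Hp(f_{\bar u_\tau(t)})[\Psi]=-\int_M\kappa_\tau\bar v_\tau\frac{\langle\Psi,\nu\rangle}{\langle N,\nu\rangle}\,dx,
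\end{equation}
where $\nu$ is the normal of $f_{\bar u_\tau(t)}$. In the symmetric case we obtain \eqref{EL} first for symmetric $\Psi$. It extends to all $\Psi$, because averaging $\Psi$ over the group changes neither side. The same equation holds for $(\tilde u_\tau,\tilde v_\tau)$.

\textbf{Step 3.} We pass to the limit. For $\Psi=(\bar u_\tau-u)N$ the right side of \eqref{EL} tends to $0$ in $L^2(0,T_0)$, hence for a.e.\ $t$ along a subsequence. By Lemma \ref{compact}, $\bar u_\tau(t)\to u(t)$ in $W^{2,p}$ for a.e.\ $t$, and likewise for $\tilde u_\tau$. We now fix $\Psi$ in a countable dense set, integrate \eqref{EL} against a bounded function of time, and use dominated convergence on the left. Since $V=\langle N,\nu\rangle\partial_tu$, we obtain \eqref{weak}. The same argument for $\tilde u_\tau$ gives the same equation with $\tilde v$ in place of $\partial_tu$, so $\tilde v=\partial_tu$.

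Finally, $\kappa(u)(\partial_tu)^2dx=V^2d\mu$, and $\E(\bar u_\tau(t'))\to\E(u(t'))$ for $t'=0$ and for a.e.\ $t'$. Summing \eqref{DGid} and using lower semicontinuity gives \eqref{diss}.
\end{proof}

\section{Symmetric hypersurfaces: Estimates at a fixed time}\label{sec5}

We first identify the only way in which symmetric immersions of bounded energy can degenerate. Where $\theta'\sin\theta\ge0$, the inequality between arithmetic and geometric means gives $\rho|H|^n\ge n^n|\theta'||\sin\theta|^{n-1}$. Hence $\rho|H|^n\ge-n^n|\sin\theta|^{n-2}(\cos\theta)'$ a.e., and
\begin{equation}\label{chen}
\int_{s'}^{s''}|H|^n\,dm\ge n^n\int_{\cos\theta(s'')}^{\cos\theta(s')}(1-x^2)^{\frac{n-2}2}\,dx\qquad\text{for }-\ell\le s'<s''\le\ell .
\end{equation}
This is a local form of the Willmore--Chen inequality \cite{Ch}. We set
\[
c_n:=\int_{-1}^1(1-x^2)^{\frac{n-2}2}dx=\frac{|\Sp^n|}{|\Sp^{n-1}|},
\]
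and we call a point of the profile \emph{vertical} if $\cos\theta=0$ there.

\begin{lemma}\label{tame}
\begin{enumerate}
\item[(i)] Consider symmetric immersions of bounded energy with vertical points $s_k$ of radii $r_k\to0$. Then the profiles, based at $s_k$ and rescaled by $1/r_k$, converge locally in $C^1$ to the profile of the catenoid, up to vertical translations and reflections.
\item[(ii)] For $\Lambda<3E_*$ and $\varepsilon>0$, the symmetric immersions with $\Hp\le\Lambda$ and $a\ge\varepsilon$ form a symmetrically tame set. For $\Lambda<2E_*$ the condition on $a$ can be dropped.
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling, $\int|H|^p\,dm\le Cr_k^{p-n}\to0$. We apply Gronwall's lemma to the system $r'=\cos\theta$, $\theta'=H-(n-1)\sin\theta/r$. It shows that $(r,\theta)$ converges locally uniformly to the solution with $H=0$, along which $r^{n-1}|\sin\theta|=1$. This proves (i).

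On the catenoid, $\cos\theta$ passes from $-1$ to $1$. In the situation of (i), the whole profile therefore contains two disjoint arcs on which $\cos\theta$ passes from $1-o(1)$ to $-1+o(1)$. By \eqref{chen} and \eqref{Hn} the energy is at least $2E_*-o(1)$. If in addition $a\ge\varepsilon$, then $|s_k|\ge\varepsilon/2$ for large $k$. The catenoids at $s_k$ and $-s_k$ are then disjoint, there are three such arcs, and the energy is at least $3E_*-o(1)$.

In both cases of (ii) there is consequently $r_0>0$ with $r\ge r_0$ at all vertical points. The set $\{r<r_0\}$ then consists of two arcs that end at the poles and on which $r$ is monotone. On them \eqref{Hprofile} and H\"older's inequality give $\rho|\sin\theta|\le Cr^{n-n/p}$, that is,
\[
|\sin\theta|\le Cr^{1-n/p}.
\]
On each set $\{r\ge r_1\}$ with $r_1>0$, the energy bounds the length and $\int|\theta'|^pds$. Hence $\ell$ is bounded above and below, and the angles $\theta$ are equicontinuous. We reparametrize by $s=2\ell\varphi/\pi$. Along a subsequence $(r,z)$ converges in $C^1$, and $r/\cos\varphi$ converges uniformly to a positive function. The immersions thus converge in $C^1(\Sp^n)$ to an immersion.
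\end{proof}

Next we write \eqref{weak} as a system of ordinary differential equations for $w=p|H|^{p-2}H$. The functions $F$ and $G$ below are the vertical and radial components of the force acting across a parallel; for quadratic energies they are familiar from the theory of membranes \cite{CG}.

\begin{lemma}\label{ode}
Let $f\in\Imm$ and $V\in L^2$ be symmetric and satisfy \eqref{weak}. Then $w$ and $\theta$ are $C^1$ in $(-\ell,\ell)$, the functions
\[
F:=\rho\big[(e-w\theta')\sin\theta-w'\cos\theta\big],\qquad G:=\rho\big[(e-w\theta')\cos\theta+w'\sin\theta\big]
\]
are locally absolutely continuous, and
\begin{equation}\label{FG}
F(s)=\int_s^\ell V\cos\theta\,dm,\qquad G'=(n-1)\frac\rho r\Big(e-w\frac{\sin\theta}r\Big)+\rho V\sin\theta,\qquad G(0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
We vary $(r,z)$ in the direction $(\xi,\zeta)\in C_c^\infty((-\ell,\ell);\R^2)$. Put $\lambda:=\xi'\cos\theta+\zeta'\sin\theta$ and $\psi:=\zeta'\cos\theta-\xi'\sin\theta$. The variations of $ds$, $\theta$, and $\theta'$ are $\lambda\,ds$, $\psi$, and $\psi'-\theta'\lambda$. Thus \eqref{weak} becomes
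\begin{equation}\label{var}
\int\Big[w(\rho\psi)'+\rho(e-w\theta')\lambda+(n-1)\frac\rho r\Big(e-w\frac{\sin\theta}r\Big)\xi\Big]ds=\int V(\zeta\cos\theta-\xi\sin\theta)\,dm .
\end{equation}
The coefficients of $\zeta''$ and $\xi''$ are $w\rho\cos\theta$ and $-w\rho\sin\theta$, and all coefficients are locally integrable. Hence these two functions, and with them $w$, belong to $W^{1,1}_{\rm loc}$. In particular $H$ and $\theta'$ are continuous.

After an integration by parts, the first two terms in \eqref{var} become $G\xi'+F\zeta'$. This gives the equation for $G'$, as well as $F'=-\rho V\cos\theta$. The identity
\begin{equation}\label{wprime}
\rho w'=G\sin\theta-F\cos\theta
\end{equation}
shows that $w\in C^1$. By translation invariance, \eqref{var} also holds if $\xi=0$ and $\zeta$ equals $0$ near $-\ell$ and $1$ near $\ell$. This gives $F(\ell^-)=0$. Finally, $G$ is odd.
\end{proof}

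The following estimate is the core of the paper. It bounds $F(0)$ from above only, and its constant does not depend on the waist radius.

\begin{theorem}\label{force}
For every $\Lambda>0$ there is $\varepsilon_\Lambda>0$ with the following property. Let $f$ and $V$ be as in Lemma \ref{ode}, with $f$ looped, $\int_0^\ell|V|\,dm\le\Lambda$, and $\mathcal N(f)\le\varepsilon_\Lambda$. Then
\[
F(0)\le C(n,p)\Big(\mathcal N(f)+\int_0^{s_0}|V|\,dm\Big).
\]
\end{theorem}

\begin{proof}
We write $\mathcal N=\mathcal N(f)\le1$ and $b:=\int_0^{s_0}|V|\,dm$. By \eqref{Hprofile}, every looped sphere satisfies
\begin{equation}\label{aN}
a^{n-1}=\int_0^{s_0}H\cos\theta\,dm\le\mathcal N .
\end{equation}

\textbf{Step 1.} Let $s_1:=a/(8n)$. We claim that, if $\varepsilon_\Lambda$ is small,
\begin{equation}\label{shape}
s_1<s_0,\qquad\sin\theta\le-\tfrac12\ \text{ in }[0,s_1],\qquad-\tfrac\pi2<\theta<0\ \text{ in }(0,s_0).
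\end{equation}
In $[0,s_1]$ we have $a/2\le r\le2a$. For $0\le s\le\min\{s_0,s_1\}$, \eqref{Hprofile} and H\"older's inequality give
\[
|\theta(s)+\pi/2|\le Ca^{1-n/p}+\tfrac14\le\tfrac12 .
\]
The first two assertions follow.

H\"older's inequality also gives $\int_0^{s_1}|w|\,ds\le Ca^{1-n+n/p}$. By \eqref{FG}, in $[0,s_1]$ we have $|F|\le\Lambda$ and
\[
|G|\le C\big(a^{-1}+a^{n/p-2}\big)+\Lambda\le C_\Lambda a^{n/p-2}.
\]
Then \eqref{wprime} yields $|w'|\le C_\Lambda a^{n/p-n-1}$, so that $|w|\le C_\Lambda a^{n/p-n}$ and
\[
a|H|\le C_\Lambda a^{1-n/p}\le\tfrac18\qquad\text{in }[0,s_1].
\]
By \eqref{Hprofile}, $\theta'\ge1/(8a)$ there. Thus $\cos\theta>0$ in $(0,s_1]$ and $\cos\theta(s_1)\ge\sin(1/(64n))$. If $\cos\theta$ vanished in $(s_1,s_0)$, then \eqref{chen} and $|H|^n\le e$ would give $\mathcal N\ge c(n)$, which is false for small $\varepsilon_\Lambda$. This proves \eqref{shape}.

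\textbf{Step 2.} We may assume $F(0)>2b$, since otherwise there is nothing to prove. Then $F\ge F(0)/2>0$ in $[0,s_0]$. We claim that $w\ge0$ in $[0,s_0]$. At a zero of $w$ in $(0,s_0]$ we have $e=1$, and the definition of $F$ gives
\[
\rho w'\cos\theta=\rho\sin\theta-F<0 .
\]
Hence $w'<0$ at every such zero. On the other hand $H(s_0)=\theta'(s_0)\ge0$, because $s_0$ is the first zero of $\theta$. If $w$ were negative at some point of $[0,s_0)$, it would have a first zero after that point, lying in $(0,s_0]$. There we would have $w'\ge0$, a contradiction.

\textbf{Step 3.} In $[0,s_0]$ we set
\[
Z:=G-\rho,\qquad Q:=\rho\Big(|H|^p+w\frac{|\sin\theta|}r+1-\cos\theta\Big)\ge0 .
\]
By \eqref{FG} and the definition of $G$,
\[
Z'=(n-1)\frac Qr+\rho V\sin\theta,\qquad Z(0)=-a^{n-1},\qquad Z(s_0)=-(p-1)\rho|H|^p\big|_{s_0}\le0 .
\]
Consequently,
\begin{equation}\label{ZQ}
Z\le b\ \text{ in }[0,s_0],\qquad\int_0^{s_0}\frac Qr\,ds\le a^{n-1}+b .
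\end{equation}
The definitions of $F$ and $G$ also give
\[
G\cos\theta+F\sin\theta=\rho(e-w\theta')=\rho\Big(1-(p-1)|H|^p-(n-1)w\frac{|\sin\theta|}r\Big).
\]
Since $0\le\cos\theta\le1$ and $n<p$, we deduce that
\[
F|\sin\theta|\le Z\cos\theta+pQ\le b+pQ .
\]
In $[0,s_1]$ the left side is at least $F(0)/4$. We average over $[0,s_1]$ with respect to $ds/r$, whose mass is at least $1/(16n)$. By \eqref{ZQ},
\[
F(0)/4\le b+16np\,(a^{n-1}+b),
\]
and \eqref{aN} concludes the proof.
\end{proof}

\section{Pinching and global existence}\label{sec6}

In this section we compare the half $\{s\ge0\}$ of a looped solution with a shrinking round sphere, and then prove the main results. Unless otherwise indicated, integrals in $dm$ are taken over $[0,\ell]$, and $\|\cdot\|$ is the corresponding $L^2$ norm.

Fix $R_0>R_*$, and let $R(t)$, $0\le t\le1$, solve
\[
\dot R=v:=-n\alpha(R)/R,\qquad R(0)=R_0 .
\]
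Then $R>R_*$ and $v<0$. We write $\alpha=\alpha(R)\in(0,1)$ and $\gamma:=n^nc_n\beta(R)$, so that
\begin{equation}\label{dots}
\dot\alpha=p(1-\alpha)\frac vR,\qquad\dot\gamma=-(p-n)\gamma\frac vR .
\end{equation}
For $x\in\R^{n+1}$ let
\[
y:=\frac{x-R_0e_{n+1}}{R},\qquad k:=\frac{|y|^2-1}2,\qquad X:=\frac{2y}{1+|y|^2}=\frac y{1+k}.
\]
The field $X$ extends the normal of the sphere $\{|y|=1\}$, and $|X|\le1$. Along a hypersurface,
\begin{equation}\label{q}
q:=1-\langle X,\nu\rangle=\frac{|y-\nu|^2}{1+|y|^2}.
\end{equation}
Measuring the distance from a smooth evolution by the integral of such a quantity is an idea from the weak--strong uniqueness theory of \cite{JS,FHLS}. Here we combine it with \eqref{chen}, which takes care of the curvature term.

For a looped sphere we set
\[
E:=\int e\,dm,\qquad P:=\int dm,\qquad I:=\int\langle X,\nu\rangle\,dm-\int_0^aX_z(r,0)\,r^{n-1}dr,
\]
where $X_r$ and $X_z$ are the radial and vertical components of $X$. Along a symmetric solution with looped datum, the \emph{relative energy} is
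\[
\mathcal D(t):=E(0)-\int_0^t\|V\|^2dt'-\alpha I(t)-\gamma .
\]
Note that $\mathcal D(0)$ depends only on $f_0$ and $R_0$.

\begin{theorem}\label{lifespan}
For every $R_0>R_*$ and $T\in(0,1]$ there is $\varepsilon_0>0$ with the following property. If $f_0$ is looped, $\Hp(f_0)\le3E_*$, $a(f_0)<\varepsilon_0$, and $\mathcal D(0)<\varepsilon_0$, then \eqref{flow} has no symmetric solution in $[0,T]$.
\end{theorem}

\begin{proof}
Suppose that such a solution exists. It is looped at all times. In the first three steps the constants depend only on $n$, $p$, and $R_0$, and we consider times at which $a\le a_0:=1-\alpha(R_0)$. At such times $|y|\le C$ on the hypersurface, by Lemma \ref{density}.

\textbf{Step 1.} We show that $\mathcal D$ controls the neck and the distance from the sphere. On $[s_0,\ell]$ we use \eqref{young} and \eqref{chen}, and on $[0,s_0]$ we use $e\ge\alpha+(1-\alpha)e$. This gives $E\ge\alpha P+\gamma+(1-\alpha)\mathcal N$. By \eqref{aN} and $a_0\le1-\alpha$,
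\[
\Big|P-I-\int q\,dm\Big|\le\frac{a^n}n\le\frac{1-\alpha}2\,\mathcal N .
\]
Together with \eqref{diss}, these inequalities yield
\[
\mathcal D\ge E-\alpha I-\gamma\ge\frac{1-\alpha}2\,\mathcal N+\alpha\int q\,dm .
\]
Therefore
\begin{equation}\label{coercive}
a^{n-1}+\mathcal N+\int q\,dm+|P-I|+|E-\alpha P-\gamma|\le C\mathcal D .
\end{equation}

\textbf{Step 2.} We compute $\dot{\mathcal D}$. The number $I$ is the integral of the form $r^{n-1}(X_r\,dz-X_z\,dr)$ along the segment from $(0,0)$ to $(a,0)$, followed by the half profile. The differential of this form is $r^{n-1}\operatorname{div}X\,dr\wedge dz$. The ends of the path lie on the axis, where the form vanishes, and the segment sweeps no area. By Stokes' theorem $I$ is absolutely continuous, with
\begin{equation}\label{Idot}
\dot I=\int\big(V\operatorname{div}X+\langle\partial_tX,\nu\rangle\big)\,dm-\int_0^a\partial_tX_z(r,0)\,r^{n-1}dr .
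\end{equation}
To justify this in our class, mollify $f$ in time. The time-integrated identity holds for the mollified maps, and it is stable under convergence in $C([0,T];C^1)\cap H^1(0,T;L^2)$.

By \eqref{q} we have $k^2\le Cq$, and a direct computation gives
\begin{gather*}
R\operatorname{div}X=\frac{n+1}{1+k}-\frac{1+2k}{(1+k)^2}=n-(n+1)k+O(q),\\
\langle y,\nu\rangle=1+k+O(q),\qquad
\langle\partial_tX,\nu\rangle=\frac vR\,\frac{k\langle y,\nu\rangle}{(1+k)^2}=\frac vR\,k+O(q).
\end{gather*}
Let $W:=V-v$, and let $\mathcal R$ denote any quantity bounded in absolute value by $C(\mathcal D+\sqrt{\mathcal D}\,\|W\|)$. From \eqref{Idot}, \eqref{coercive}, and $\alpha/R=-v/n$ we obtain
\[
\alpha\dot I=-v\int V\,dm+v^2\int k\,dm+\mathcal R .
\]
Since $-V^2+vV=-W^2-vW$, it follows that
\begin{equation}\label{D1}
\dot{\mathcal D}=-\|W\|^2-v\int(W+vk)\,dm-\dot\alpha P-\dot\gamma+\mathcal R .
\end{equation}

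We evaluate the remaining integral by scaling. Equation \eqref{weak} with $\Psi=f$ gives $\int V\langle x,\nu\rangle\,dm=(p-n)E-pP$, while $\int V\langle e_{n+1},\nu\rangle\,dm=-F(0)$ by \eqref{FG}. Hence
\begin{align*}
\int(W+vk)\,dm&=\int V\langle y,\nu\rangle\,dm-vP+\mathcal R\\
&=\frac1R\Big[(p-n)(\alpha P+\gamma)-pP+R_0F(0)\Big]-vP+\mathcal R .
\end{align*}
We insert this into \eqref{D1}. By \eqref{dots} the terms containing $\gamma$ cancel, and the coefficient of $P$ is
\[
\frac vR\big[-(p-n)\alpha+p-n\alpha-p(1-\alpha)\big]=0 .
\]
We are left with
\begin{equation}\label{D2}
\dot{\mathcal D}=-\|W\|^2+\frac{|v|R_0}R\,F(0)+\mathcal R .
\end{equation}

\textbf{Step 3.} We estimate the force. Since $F(0)\le\int|V|\,dm\le C(1+\|W\|)$, we can fix $\Lambda$ so large that the term containing $F(0)$ in \eqref{D2} is at most $\|W\|^2/2$ whenever $\int|V|\,dm>\Lambda$. By \eqref{coercive} there is $\varepsilon_1>0$ such that $\mathcal D\le\varepsilon_1$ implies $\mathcal N\le\varepsilon_\Lambda$. If $\mathcal D\le\varepsilon_1$ and $\int|V|\,dm\le\Lambda$, then Theorem \ref{force} and $m([0,s_0])\le\mathcal N$ give
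\[
F(0)\le C\big(\mathcal N+\sqrt{\mathcal N}\,\|W\|\big)\le C\big(\mathcal D+\sqrt{\mathcal D}\,\|W\|\big).
\]
By Young's inequality, in both cases $\dot{\mathcal D}\le C\mathcal D$ at a.e.\ time at which $a\le a_0$ and $\mathcal D\le\varepsilon_1$. The functions $a$ and $\mathcal D$ are continuous. If $\varepsilon_0$ is small, Gronwall's lemma and \eqref{coercive} show that neither of these two bounds is reached in $[0,T]$. In particular,
\begin{equation}\label{small}
\int q\,dm\le C\varepsilon_0\qquad\text{at time }T .
\end{equation}

\textbf{Step 4.} Let $\sigma:=(R_0-R(T))/2>0$, and let $B$ be the ball of radius $\sigma$ centered at a point $(a(T)\omega,0)$ of the waist. This point has distance at least $R_0$ from $R_0e_{n+1}$. Hence $|y|\ge1+\sigma/R_0$ in $B$ at time $T$, and by \eqref{q} the function $q$ is bounded below there by a positive constant. Lemma \ref{density} bounds from below the area of the hypersurface in $B$. As $B$ is invariant under the reflection in $\{z=0\}$, half of that area comes from $\{s\ge0\}$. Thus $\int q\,dm\ge c(n,p,R_0,T)>0$, which contradicts \eqref{small} for small $\varepsilon_0$.
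\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $R_0>R_*$ so that twice the energy of the sphere of radius $R_0$ is less than $\min\{2E_*+\eta,3E_*\}$.

\textbf{Step 1.} We join two spheres of radius $R_0$ by the small loop of a Delaunay nodoid. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,R_0/4]$ and $\chi=0$ on $[R_0/2,\infty)$. For $\varepsilon>0$ let
\[
h(r):=\frac r{R_0}-\varepsilon r^{1-n}\chi(r).
\]
Then $h'\ge1/R_0$, $h(R_0)=1$, and $h(a)=-1$ for a unique $a>0$, which tends to $0$ with $\varepsilon$. We solve
\[
r'=\cos\theta,\qquad z'=\sin\theta,\qquad\theta'=h'(r),\qquad(r,z,\theta)(0)=(a,0,-\pi/2).
\]
Along the solution $\sin\theta=h(r)$. When $\theta$ reaches $\pi/2$, the curve is running along a circle of radius $R_0$ centered on the axis. We follow this circle up to the axis, where $\theta=\pi$. Reflection in $\{z=0\}$ gives a smooth profile, because the system is invariant under $(s,z,\theta)\mapsto(-s,-z,-\pi-\theta)$. Parametrizing with constant speed, we obtain a smooth looped sphere $f_0$. By \eqref{Hprofile}, its mean curvature is $n/R_0-\varepsilon r^{1-n}\chi'(r)$ on the first arc and $n/R_0$ on the circle. Hence $H>0$, and $H\to n/R_0$ uniformly as $\varepsilon\to0$.

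We use $\theta\in[-\pi/2,\pi]$ as a parameter, noting that $0<ds/d\theta\le R_0$. For fixed $\theta<0$ we have $r\to0$ and $h'(r)\ge(n-1)|\sin\theta|/r\to\infty$. For fixed $\theta>0$ we have $r\to R_0\sin\theta$ and $ds/d\theta\to R_0$. By dominated convergence, the half profile tends to the semicircle of radius $R_0$ centered at $(0,R_0)$, and
\[
E(0)\to\big(1+(n/R_0)^p\big)c_nR_0^n,\qquad I(0)\to c_nR_0^n .
\]
By the equality case of \eqref{young}, $\mathcal D(0)\to0$. For small $\varepsilon$ the datum $f_0$ therefore has the stated energy, and it satisfies the assumptions of Theorem \ref{lifespan} with $T=\eta$ and with strict inequalities. These conditions are open among symmetric immersions in $W^{2,p}$.

\textbf{Step 2.} Theorem \ref{lifespan} excludes symmetric solutions in $[0,\eta]$. A smooth solution can be reparametrized, keeping its datum, so that its velocity is normal. By Lemma \ref{unique} it then coincides with each of its conjugates under $O(n)\times O(1)$, so it is symmetric. This proves (i).

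\textbf{Step 3.} By Lemma \ref{tame}(ii) and Theorem \ref{exist}, for each $j\in\mathbb N$ there is $\tau_j>0$ with the following property. Every symmetric immersion with energy at most $\Hp(f_0)$ and $a\ge2^{-j}$ has a symmetric solution in $[0,\tau_j]$ along which $a$ changes by at most $2^{-j}$.

Starting from $t_0=0$, we let $j_i$ be the least $j$ with $a(t_i)\ge2^{-j}$, and we continue the solution up to $t_{i+1}:=t_i+\tau_{j_i}$. The concatenation is a solution, so by (i) the times $t_i$ increase to some $T\le\eta$. Each value of $j$ is then used finitely many times, that is, $j_i\to\infty$. For large $i$ we have $a\le3\cdot2^{-j_i}$ in $[t_i,t_{i+1}]$, and so $a(t)\to0$ as $t\to T$. Lemma \ref{tame}(i) gives the convergence to the catenoid. Since $\sin\theta/r$ is a principal curvature, it also gives $\int_M|A|^pd\mu\ge c\,a^{n-p}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
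Let $\Lambda:=\Hp(f_0)<2E_*$. It suffices to show that $\{\Hp\le\Lambda\}$ is tame, or symmetrically tame in the symmetric class, because Theorem \ref{exist} can then be iterated with a fixed time step. The symmetric case is Lemma \ref{tame}(ii).

Let $n=2$ and $\Hp(f_i)\le\Lambda$, and translate so that $0\in f_i(M)$. By Lemma \ref{density} and Allard's compactness theorem \cite{Al}, a subsequence converges, as varifolds and in the Hausdorff distance, to a compactly supported integral varifold $\mathcal V$ with mean curvature in $L^p$. By \eqref{Hn} and lower semicontinuity, the Willmore energies $\frac14\int|H|^2$ of $f_i$ and of $\mathcal V$ are at most $4\pi\Lambda/E_*<8\pi$. The Li--Yau inequality for varifolds \cite[Appendix A]{KS} bounds every density by the Willmore energy divided by $4\pi$. Hence the $f_i$ are embeddings, and $\mathcal V$ has density less than $2$ everywhere.

A tangent cone of $\mathcal V$ is stationary and integral, with density less than $2$ everywhere. By \cite{AA} it is the cone over a finite geodesic net in $\Sp^2$. By White's theorem \cite{Whi}, having no boundary modulo $2$ is preserved under convergence of integral varifolds with locally bounded first variations. This applies first to $\mathcal V$ and then to the cone. An even number of edges, counted with multiplicity, therefore meets at each vertex of the net, and this number is less than $4$. So the net is a union of great circles, and by the density bound it is a single one.

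Thus $\mathcal V$ has density $1$ at every point of its support. Near each such point Allard's regularity theorem applies, at a fixed scale, to $f_i(M)$ for all large $i$. It represents these surfaces as graphs with uniform $C^{1,1-2/p}$ bounds. Interior Calder\'on--Zygmund estimates then bound $\|A\|_{L^p}$. By Langer's theorem \cite{La}, in the form of \cite[Theorem 1.1]{Br}, $W^{2,p}$ immersions through a fixed point with bounded area and bounded $\|A\|_{L^p}$ subconverge in $C^1$ to an immersion after reparametrization. This is the required tameness.
\end{proof}

\section{Appendix}\label{sec7}

\begin{lemma}\label{graphs}
Let $f_*$ be a $C^1$ immersion. There are smooth maps $\Phi,N\colon M\to\R^{n+1}$, a function $u_*\in C^1(M)$, and $\delta_0>0$ such that the following holds.
\begin{enumerate}
\item[(a)] The maps $f_u=\Phi+uN$ with $\|u-u_*\|_{C^1}\le2\delta_0$ are immersions with $J\ge c$ and $|\langle N,\nu\rangle|\ge c$.
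\item[(b)] Let $\delta>0$. If $f\in\Imm$ has a $C^1$ reparametrization sufficiently close to $f_*$ in $C^1$, then $f=f_u\circ\phi$, where $\phi$ is a $W^{2,p}$ diffeomorphism, $u\in W^{2,p}$, and $\|u-u_*\|_{C^1}\le\delta$.
\item[(c)] If $u\in W^{2,p}$ is as in (a) and $\Psi\in W^{2,p}$, then for small $|\varepsilon|$ we have $f_u+\varepsilon\Psi=f_{u^\varepsilon}\circ\phi_\varepsilon$, with $u^\varepsilon$ and the diffeomorphism $\phi_\varepsilon$ in $W^{2,p}$. As $\varepsilon\to0$, $u^\varepsilon\to u$ in $C^1$ and $(u^\varepsilon-u)/\varepsilon\to\langle\Psi,\nu\rangle/\langle N,\nu\rangle$ uniformly.
\end{enumerate}
If the given maps are symmetric, all the maps obtained can be taken symmetric.
\end{lemma}

\begin{proof}
Choose a smooth $N$ uniformly close to the normal of $f_*$. Then $(x,t)\mapsto f_*(x)+tN(x)$ is a local $C^1$ diffeomorphism near $M\times\{0\}$. For smooth $\Phi$ close to $f_*$ in $C^1$, the inverse function theorem applies to $\Theta(x,t):=\Phi(x)+tN(x)$ on neighborhoods of the points $(x,0)$ whose size is independent of $x$ and $\Phi$. Every $f$ that is $C^1$-close to $f_*$ thus has a unique lift $f=\Theta\circ(\phi,h)$ near $(\mathrm{id},0)$. The lift is $C^1$-close to $(\mathrm{id},0)$ and depends continuously on $f$ in $C^1$. Hence $\phi$ is a diffeomorphism, and we set $u:=h\circ\phi^{-1}$. Fixing $\Phi$ and taking $f=f_*$ defines $u_*$, and (a) follows.

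Locally the lift is $\Theta^{-1}\circ f$ with $\Theta$ smooth, so it is of class $W^{2,p}$ in any parametrization in which $f$ is. By the chain rule, $C^1$ diffeomorphisms of class $W^{2,p}$ have inverses in $W^{2,p}$ and preserve this space. This gives (b).

In (c) we lift in the same way near the graph of $u$. By the implicit function theorem, $u^\varepsilon(x)$ and $\phi_\varepsilon(x)$ are $C^1$ in $(\varepsilon,x)$. Differentiating at $\varepsilon=0$ gives $\Psi=df_u(\partial_\varepsilon\phi_\varepsilon)+N\partial_\varepsilon u^\varepsilon$, and we take the normal component. In the symmetric case we average $\Phi$ and $N$ over the group and use the uniqueness of the lift.
\end{proof}

\begin{lemma}\label{density}
If $f\in\Imm$ and $\Hp(f)\le\Lambda$, then $\mu(f^{-1}(B_\sigma(x)))\ge c\,\sigma^n$ for all $x\in f(M)$ and $\sigma\in(0,1]$, and $\operatorname{diam}f(M)\le C$. The constants depend only on $n$, $p$, and $\Lambda$.
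\end{lemma}

\begin{proof}
The first bound follows from the monotonicity formula for mean curvature in $L^p$ with $p>n$ \cite[Theorem 17.7]{Si}. The second follows from the first, since $M$ is connected and has area at most $\Lambda$.
\end{proof}

\begin{lemma}\label{unique}
Two smooth solutions with normal velocity and the same initial datum coincide.
\end{lemma}

\begin{proof}
It suffices to show that solutions which agree at some time agree shortly afterwards. We write them as normal graphs $f_{u_1}$ and $f_{u_2}$ over their common value, so that $\int_M\kappa(u_j)\partial_tu_j\,\zeta\,dx=-d\E(u_j)[\zeta]$ for all smooth $\zeta$. We claim that
\begin{equation}\label{semiconvex}
d^2\E(u)[\zeta,\zeta]\ge-C\int_M\zeta^2dx
\end{equation}
for every $u$ on the segment between $u_1(t)$ and $u_2(t)$. The second derivative exists because $p>2$.

Let $S_1$ and $S_2$ be the first and second variations of $S:=S_{f_u}$ in the direction $\zeta$. The map $\zeta\mapsto S_1$ is a uniformly elliptic operator. As $S$ is affine in $D^2u$, second derivatives of $\zeta$ enter $S_2$ only through the products $\zeta_{ij}\zeta$ and
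\[
2\zeta_{ij}\zeta_l=(\zeta_j\zeta_l)_i+(\zeta_i\zeta_l)_j-(\zeta_i\zeta_j)_l .
\]
We integrate these terms by parts in $\int_M|S|^{p-2}S\,S_2\,dx$, noting that $|S|^{p-2}S$ and its gradient are bounded by $C|S|^{p-2}$. Since $J$ is locally uniformly convex in $Du$, we obtain
\[
d^2\E(u)[\zeta,\zeta]\ge\int_M\Big(\big(c-C|S|^{p-2}\big)|D\zeta|^2+|S|^{p-2}S_1^2-C\zeta^2\Big)dx .
\]
Choose $\sigma>0$ with $C(2\sigma)^{p-2}\le c$, and a Lipschitz cutoff $\chi=\chi(S)$ that equals $0$ on $\{|S|\le\sigma\}$ and $1$ on $\{|S|\ge2\sigma\}$. Testing $S_1$ with $\chi^2\zeta$ gives, for every $\varepsilon>0$,
\[
\int_M\chi^2|D\zeta|^2dx\le C\int_M\big(\chi^2|S_1||\zeta|+\zeta^2\big)dx\le\int_M\big(\varepsilon|S|^{p-2}S_1^2+C_\varepsilon\zeta^2\big)dx .
\]
This proves \eqref{semiconvex}.

Now let $\zeta:=u_1-u_2$. The difference $\kappa(u_1)-\kappa(u_2)$ is linear in $(\zeta,D\zeta)$ with smooth coefficients. An integration by parts therefore bounds $|\int_M(\kappa(u_1)-\kappa(u_2))\partial_tu_2\,\zeta\,dx|$ by $C\int_M\zeta^2dx$. Subtracting the two equations and using \eqref{semiconvex}, we find
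\[
\frac d{dt}\int_M\kappa(u_1)\zeta^2dx\le C\int_M\zeta^2dx,
\]
so $\zeta=0$. The two solutions thus differ by a family of diffeomorphisms, which is constant in time because both velocities are normal.
\end{proof}

\end{document}
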